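\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\head}[1]{\par\vspace{1.5ex}\noindent\textit{#1}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cN}{{\cal N}}
\newcommand{\done}{\hfill$\Box$\par\vspace{1ex}}

\begin{document}

\title{Sharp criteria for finite extent of stationary perfect fluids in Newtonian theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove two criteria for finite extent of a stationary, self-gravitating fluid of finite mass $m$ and finite energy. Neither assumes a symmetry or a rate of falloff. For polytropes of index $3<n<5$, the condition $D\le0$ which Mach and Simon impose on the centrifugal potential is relaxed to $D\le m/(2R_m)$, where $R_m$ is the radius of the static star of the same mass. This admits rotation laws which are regular on the axis. If the outer layers behave like a polytrope of index $0<n\le3$, no sign conditions are needed: it suffices that, at large distances, the flow is a sub-Keplerian circulation plus a flow of bounded Mach number. We construct stars with an attached infinite disc which show that the constant $m/(2R_m)$, the Keplerian threshold and the index $3$ are optimal.
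\end{abstract}

\section{Introduction}

A stationary solution of the Newton--Euler system can describe an isolated star only if the fluid occupies a bounded region, and finiteness of the mass does not guarantee this. We look for {\it a priori} conditions on the equation of state (EOS) and on the law of motion which do. The standard examples of an EOS are the polytropes
\begin{equation}\label{pol}
p=p_n(\rho)=\frac{1}{n+1}\,\rho_o^{-1/n}\rho^{\gamma},\qquad \gamma=1+\frac1n,\qquad \rho_o=\mathrm{const.}>0 .
\end{equation}
Their static configurations are finite for $n<5$ and fill all of space for $n=5$ \cite{SC}.

Two kinds of criteria are known for static fluids. The first kind needs no symmetry, but involves the EOS at all pressures: if
\begin{equation}\label{F}
F(p)=\rho\,\cI(p)-6p,\qquad \cI(p)=\int_0^p\frac{dp'}{\rho(p')},
\end{equation}
is non-positive and not identically zero, the fluid is finite \cite{WS1,WS2}. The second kind involves the EOS only near vacuum, where the polytropic index should be below $3$, but it rests on the ordinary differential equations of spherical symmetry \cite{TM,RR,RaRe}. For instance, Ramming and Rein \cite{RaRe} obtain finite radius and mass if $0<p'(\rho)\le c\rho^{1/n}$ for small $\rho$, with $0<n<3$.

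Mach and Simon \cite{MS} carried the first kind over to stationary fluids. In terms of the centrifugal potential $\phi_c$ they introduced
\begin{equation}\label{D}
D=x\cdot\nabla\phi_c+\tfrac12\phi_c .
\end{equation}
Under weighted Sobolev falloff conditions, their Theorem 4.2 gives finite extent when $F$ and $D$ have the same sign everywhere and do not both vanish identically. See \cite{MMS} for a review and \cite{MMP} for discs around a point mass. For polytropes with $n<5$ the requirement is $D\le0$. This is a severe restriction. A rotation law $\omega(r)\not\equiv0$ which is regular on the axis has $D=\frac12\int_0^\infty\omega^2r\,dr>0$ there, so the criterion applies to tori but not to ordinary rotating stars.

Our first result, Theorem 3.2, replaces $D\le0$ for polytropes with $3<n<5$ by
\begin{equation}\label{new}
D\le\frac{m}{2R_m}.
\end{equation}
Here $m$ is the mass of the fluid and $R_m$ is the radius of the static polytrope with this mass. The theorem also covers a class of non-polytropic EOS. Its proof combines the identity of \cite{MS} with the positivity of the kinetic energy and a sharp bound on the gravitational energy. In a related spirit, Mach and Malec \cite{MM} used the Sobolev inequality to estimate the mass of finite rotating polytropes.

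Our second result, Theorem 4.3, is a criterion of the second kind which allows motion and needs no symmetry. Suppose that, outside some ball, $p$ is comparable to $\rho^{1+1/n}$ with $0<n\le3$, and the flow is sub-Keplerian up to a part of bounded Mach number. Then the fluid is finite. There is no condition on $F$ or $D$, and the fluid need not be connected or barotropic. Since we do not prescribe any falloff, the outer region could a priori contain many small self-gravitating clumps, with a pressure far too high for a direct estimate. We show that most planes miss these clumps, and we balance forces only across such planes. Away from the clumps the pressure is controlled by Serre's compensated integrability \cite{DS}. (For applications of that tool to time-dependent gravitating gases, see \cite{ST}.)

In Theorem 5.2 we attach an infinite disc of small mass to a static polytrope. These solutions show that the constant in (\ref{new}) cannot be increased, and that Theorem 4.3 fails for $3<n<5$ as well as for any speed limit above the Keplerian one. For polytropes with $n\ge5$ we do not weaken the sign conditions of \cite{MS}.

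\section{Assumptions and Basic results}

Sect.~2.1 fixes the notion of solution, Sect.~2.2 draws two consequences from the momentum equation, and Sect.~2.3 contains our conditions on the motion.

We set the gravitational constant to $1$ and write $R=|x|$. Cylindrical coordinates are $(r,\varphi,z)$, and $B(x,a)$ is the open ball of radius $a$ about $x$. Integrals without a domain extend over $\mathbf R^3$, and $\|\cdot\|_q$ is the $L^q$ norm. We write $X\lesssim Y$ for $X\le CY$ with a constant $C$, and we use the cutoff $\chi_L=\min\{1,(2-R/L)_+\}$.

\subsection{The Newton--Euler system}

\head{Definition 2.1.} A solution consists of measurable functions $\rho\ge0$, $p\ge0$ and a velocity field $U$ with
\[
\rho\in L^1\cap L^2,\qquad m=\int\rho>0,\qquad p+\rho|U|^2\in L^1,
\]
which satisfy, in the sense of distributions on $\mathbf R^3$,
\begin{equation}\label{eul}
\mathrm{div}\,S=-\rho\nabla\phi_g,\qquad S=\rho\,U\otimes U+p\,\mathbf 1,\qquad \phi_g(x)=-\int\frac{\rho(y)}{|x-y|}\,dy,
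\end{equation}
and $\mathrm{div}(\rho U)=0$. The fluid is finite if $\rho$ vanishes almost everywhere outside some ball, and infinite otherwise.

\subsubsection*{Remarks.}
\begin{enumerate}
\item A classical solution satisfies these equations if $p$ and the normal component of $\rho U$ vanish at its surface. Our finiteness proofs do not use the continuity equation.
\item Since $\rho\in L^1\cap L^2$, the potential $\phi_g$ is continuous and tends to zero at infinity. The weighted spaces used for $\rho$ in \cite{MS} are contained in $L^1\cap L^2$.
\item We need two cases of the Hardy--Littlewood--Sobolev inequality \cite{LL}. For $f\ge0$,
\begin{equation}\label{hls}
\iint\frac{f(x)f(y)}{|x-y|}\lesssim\|f\|_{6/5}^2,\qquad \iint\frac{f(x)f(y)}{|x-y|^2}\lesssim\|f\|_{3/2}^2 .
\end{equation}
In particular $\rho\nabla\phi_g\in L^1$, and the following quantities are all finite:
\[
T=\frac12\int\rho|U|^2,\qquad \Pi=\int p,\qquad W=-\frac12\int\rho\,\phi_g>0 .
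\]
\end{enumerate}

\subsection{The virial theorem and a pressure estimate}

\head{Lemma 2.2.1.} For every solution and every Lipschitz vector field $\xi$,
\begin{equation}\label{vir}
\int S^{ij}\partial_i\xi_j=\frac12\iint\rho(x)\rho(y)\,\frac{(\xi(x)-\xi(y))\cdot(x-y)}{|x-y|^3}\,dx\,dy .
\end{equation}
In particular, $\xi=x$ gives the virial theorem $2T+3\Pi=W$.

\head{Proof.} If $\xi$ has compact support, (\ref{eul}) and mollification show that the left side equals $\int\rho\,\xi\cdot\nabla\phi_g$. Symmetrising in $x$ and $y$ gives the right side. In general we apply this to $\chi_L\xi$. These fields have a common Lipschitz constant for $L\ge1$, so both sides converge by dominated convergence as $L\to\infty$.\done

\head{Lemma 2.2.2.} For every solution and every bounded Lipschitz function $\chi\ge0$,
\begin{equation}\label{ser}
\|\chi p\|_{3/2}\lesssim\int\left(|\nabla\chi|\,\mathrm{tr}\,S+\chi\rho|\nabla\phi_g|\right),
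\end{equation}
with a universal constant. In particular $p\in L^{3/2}$.

\head{Proof.} By Theorem 2.3 of Serre \cite{DS}, every smooth, compactly supported field $H$ of symmetric, positive semi-definite $3\times3$ matrices satisfies
\[
\int(\det H)^{1/2}\lesssim\left(\int|\mathrm{div}\,H|\right)^{3/2}.
\]
We apply this to mollifications of $\chi_L\chi S$. Fatou's lemma removes the mollification and the factor $\chi_L$. It remains to note that $\det S=p^2(p+\rho|U|^2)\ge p^3$.\done

\subsection{The law of motion}

The first definition is the setting of Sect.~3, and the second is that of Sect.~4.

\head{Definition 2.3.1.} Let the EOS $\rho(p)$ be continuous and positive for $p>0$, with $\cI(p)$ finite. A solution is a barotropic body if $p\in C^0\cap W^{1,1}_{loc}(\mathbf R^3)$, the set $\cF=\{p>0\}$ is connected, $\rho=\rho(p)$ in $\cF$, and $\rho=0$ elsewhere. Its centrifugal potential $\phi_c$ and the constant $\Phi_S$ are related by the Bernoulli equation
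\begin{equation}\label{ber}
\phi_g+\phi_c+\cI(p)=\Phi_S\qquad\mbox{in }\cF .
\end{equation}
For classical solutions this says that $\nabla\phi_c=(U\cdot\nabla)U$. We require the additive constant in $\phi_c$ to be chosen such that
\begin{equation}\label{norm}
\limsup_{x\in\cF,\ R\to\infty}\phi_c(x)\ge0\qquad\mbox{if $\cF$ is unbounded.}
\end{equation}

\head{Definition 2.3.2.} A solution is sub-Keplerian if there are a symmetric positive definite matrix $A$, constants $0<\kappa<1$ and $C_0$, and a measurable splitting $U=U_1+U_2$ such that, in the fluid outside some ball,
\begin{equation}\label{kep}
Ax\cdot AU_1=0,\qquad \frac{|AU_1|^2}{|Ax|^2}\le\kappa\,\frac{m}{R^3},\qquad \rho|U_2|^2\le C_0\,p .
\end{equation}

\subsubsection*{Remarks.}
\begin{enumerate}
\item Condition (\ref{norm}) holds if $\phi_c\to0$ at infinity or if $\phi_c\ge0$. In particular it holds for $U=\omega(r)\,\partial/\partial\varphi$ with
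\begin{equation}\label{phic}
\phi_c(r)=\int_r^\infty\omega^2(r')\,r'\,dr' .
\end{equation}
\item In (\ref{kep}), $U_1$ is tangent to the ellipsoids $|Ax|=\mathrm{const.}$, with an angular velocity below the Keplerian value. The part $U_2$ has arbitrary direction and bounded Mach number. Thus all flows of bounded Mach number are included, however large the bound.
\item Let $U_1=\omega\,\partial/\partial\varphi$, where $\omega$ is any function of position, and suppose that in the fluid outside some ball
\begin{equation}\label{cyl}
r^3\omega^2\le\kappa'm,\qquad R\,|U_1|^2\le C .
\end{equation}
The second condition bounds the speed by a multiple of the escape velocity. Then the conditions on $U_1$ in (\ref{kep}) hold for any $\kappa>\kappa'$, with $A=\mathrm{diag}(1,1,\lambda)$ and $\lambda$ large. Indeed, we need $r^2\omega^2R^3\le\kappa m(r^2+\lambda^2z^2)$. Choose $\delta>0$ with $\kappa'(1+\delta^2)^{3/2}\le\kappa$. The left side is at most $\kappa mr^2$ for $|z|\le\delta r$, and at most $C(1+\delta^{-2})z^2$ for $|z|>\delta r$.
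\end{enumerate}

\section{Results for soft equations of state}

In this section $3<n<5$. For each $m>0$ there is then exactly one regular, spherical, static solution with EOS (\ref{pol}) and mass $m$ \cite{SC}. Its radius is given by
\begin{equation}\label{Rm}
R_m^{\,n-3}=\frac{4\pi\rho_o\,m^{n-1}}{\xi_1^{\,n+1}\,|\theta'(\xi_1)|^{n-1}},
\end{equation}
where $\xi_1$ is the first zero of the Lane--Emden function $\theta$. Sect.~3.1 collects two known facts in the form we need, and Sect.~3.2 combines them.

\subsection{The surface potential and the gravitational energy}

The following identity is due to Mach and Simon \cite{MS}. We check that it holds without their falloff conditions.

\head{Lemma 3.1.1.} For a barotropic body with $F\le0$, the mass average
\[
\overline D=\frac1m\lim_{L\to\infty}\int\chi_L\,\rho D
\]
exists, $\overline D\le\sup_\cF D$, and
\begin{equation}\label{phis}
m\Phi_S=\int F+2m\overline D .
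\end{equation}

\head{Proof.} Since $0\le\rho\cI\le6p$, the functions $\rho\cI$ and $F$ are integrable. By (\ref{ber}), so is $\rho\phi_c$, and
\[
\int\rho\phi_c=m\Phi_S+2W-\int\rho\cI .
\]
Also $\rho\nabla\phi_c=-\nabla p-\rho\nabla\phi_g$ in $\cF$, and the right side vanishes almost everywhere outside $\cF$. Therefore
\[
\int\chi_L\,\rho\,x\cdot\nabla\phi_c=\int p\,\mathrm{div}(\chi_Lx)-\int\rho\,\chi_Lx\cdot\nabla\phi_g\longrightarrow3\Pi-W,
\]
as in the proof of Lemma 2.2.1. Hence $2m\overline D=m\Phi_S-\int\rho\cI+6\Pi$. The bound on $\overline D$ holds because $\chi_L\ge0$.\done

For the static polytrope we have $\phi_c=0$, $\Phi_S=-m/R_m$ and $F=(n-5)p$. By (\ref{phis}) and the virial theorem, its values of $\Pi$ and $W$ are
\begin{equation}\label{Pim}
\Pi_m=\frac{m^2}{(5-n)R_m},\qquad W_m=3\Pi_m .
\end{equation}
The next Lemma is a form of the variational characterisation of static polytropes; cf.~\cite{LO} for $n=3$ and \cite{CCL} for $3\le n<5$.

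\head{Lemma 3.1.2.} Every non-negative $\rho\in L^1\cap L^\gamma$ of mass $m$ satisfies
\begin{equation}\label{sharp}
W\le3\Pi_m\left(\frac1{\Pi_m}\int p_n(\rho)\right)^{n/3}.
\end{equation}

\head{Proof.} The quotient $J(\rho)=W\,(\int\rho)^{(n-5)/3}(\int\rho^\gamma)^{-n/3}$ is invariant under $\rho(x)\mapsto a\rho(bx)$. By this and the Riesz rearrangement inequality \cite{LL}, there is a maximising sequence of radial non-increasing functions with $\int\rho=\int\rho^\gamma=1$. They are bounded by $C\min\{R^{-3},R^{-3/\gamma}\}$, which lies in $L^{6/5}$ because $\gamma>6/5$. By Helly's theorem a subsequence converges pointwise for $R>0$, hence in $L^{6/5}$. By (\ref{hls}) and Fatou's lemma the limit maximises $J$.

The Euler--Lagrange equation of the maximiser is $\rho^{1/n}=(-c_1\phi_g-c_2)_+$ with $c_1,c_2>0$. Since $n<5$ is subcritical, elliptic regularity shows that the maximiser is bounded. It is therefore a rescaled Lane--Emden density. Thus $J$ is maximal at the static polytrope of mass $m$, and (\ref{Pim}) gives (\ref{sharp}).\done

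\subsection{The first finiteness theorem}

\head{Theorem 3.2.} Let $3<n<5$ and $\epsilon>0$. Consider a barotropic body of mass $m$ whose EOS satisfies
\begin{equation}\label{soft}
p\ge p_n(\rho),\qquad F(p)\le-\epsilon p,
\end{equation}
and put $\Lambda=\epsilon m/[(5-n)R_m]$. Then
\begin{equation}\label{bound}
\Phi_S\le2\overline D-\Lambda\left(1-\frac{2T}{W}\right)^{-3/(n-3)} .
\end{equation}
If $2\overline D\le\Lambda$, and in particular if $2D\le\Lambda$ in $\cF$, the fluid is finite.

\head{Corollary 3.2.} A barotropic body with EOS (\ref{pol}), $3<n<5$, is finite if (\ref{new}) holds in $\cF$.

\head{Proof.} The Corollary is the case $\epsilon=5-n$ of the Theorem. By the virial theorem, (\ref{sharp}) and $p\ge p_n(\rho)$,
\[
0<3\Pi=\left(1-\frac{2T}W\right)W\le3\Pi_m\left(1-\frac{2T}W\right)\left(\frac\Pi{\Pi_m}\right)^{n/3}.
\]
Since $n>3$, this gives $\Pi\ge\Pi_m(1-2T/W)^{-3/(n-3)}$. Inserting $\int F\le-\epsilon\Pi$ into (\ref{phis}) proves (\ref{bound}).

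Now let $2\overline D\le\Lambda$ and suppose that $\cF$ is unbounded. Since $\phi_g\to0$ and $\cI\ge0$, equations (\ref{ber}) and (\ref{norm}) give $\Phi_S\ge0$. By (\ref{bound}) this forces $T=0$. Then (\ref{eul}) and (\ref{ber}) show that $\phi_c$ is constant on $\cF$, and its value is $2\overline D$. But now $\phi_g\le\Phi_S-2\overline D\le-\Lambda$ on $\cF$, which contradicts $\phi_g\to0$.\done

\subsubsection*{Remarks.}
\begin{enumerate}
\item Static polytropes give equality in (\ref{bound}).
\item Conditions (\ref{soft}) also hold for $p=p_n(\rho)+K\rho^{1+1/n'}$ with $K>0$ and $0<n'<5$. In this case one can take $\epsilon=5-\max\{n,n'\}$.
\item If only $F\le0$ and $D\le0$ are known, (\ref{phis}) gives $\Phi_S<0$, and hence finite extent, unless both vanish in $\cF$. This is the corresponding criterion of \cite{MS}.
\end{enumerate}

\section{Results for stiff equations of state}

Throughout this section we consider a sub-Keplerian solution for which
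\begin{equation}\label{stiff}
C_0^{-1}\rho^\gamma\le p\le C_0\,\rho^\gamma,\qquad \gamma=1+\frac1n,\qquad 0<n\le3,
\end{equation}
holds outside some ball. Sect.~4.1 shows that a fixed share of the weight of the outer layers must be carried by pressure. Sect.~4.2 shows that a region of small mass has little pressure. In Sect.~4.3 these two facts force the outer layers to be empty.

We fix $R_0\ge1$ such that (\ref{kep}) and (\ref{stiff}) hold for $R>R_0$. Multiplying $A$ by a constant, we may assume that its largest eigenvalue is $1$. Then $R_A=|Ax|$ satisfies $R_A\le R\lesssim R_A$. For $s>0$ we put
\[
M(s)=\int_{R_A>s}\rho,\qquad G(s)=\int_{R_A>s}\frac{\rho}{R^2}.
\]
Implicit constants may depend on the solution, but not on the auxiliary parameters and sets introduced below.

\subsection{Force balance across planes}

\head{Lemma 4.1.} There is an $s_0>R_0$ with the following property. Let $s\ge s_0$ and $0<d\le s$, and let $Z$ be a union of at most countably many balls $B(x_i,a_i)$ with $x_i\ne0$. Then
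\begin{equation}\label{bal}
\frac ds\,G(s+2d)\lesssim\int_{\{R_A>s\}\setminus Z}\frac pR+G(s)\sum_i\frac{a_i}{|x_i|}.
\end{equation}

\head{Proof.} Fix $\kappa<\kappa_1<\kappa_2<1$. For a unit vector $e$, let $J_e$ be the open set of those $t\in(s,s+d)$ for which the plane $\{e\cdot Ax=t\}$ meets $Z$. Define
\[
f(t)=\min\left\{1,\frac{(t-s)_+}{d}\right\},\qquad f_e(t)=\int_{(-\infty,t)\setminus J_e}f'(t')\,dt' .
\]
Then $0\le f_e'\le f'$ and $0\le f-f_e\le|J_e|/d$. Let $\langle\cdot\rangle$ denote the average over $e$. For fixed $x$, the number $e\cdot Ax$ is uniformly distributed in $[-R_A,R_A]$. The plane $\{e\cdot Ax=t\}$ can meet $B(x_i,a_i)$ only if $|e\cdot Ax_i-t|<a_i$. Hence
\begin{equation}\label{frac}
\frac{\langle|J_e|\rangle}{d}\le\sum_i\frac{a_i}{|Ax_i|}\lesssim\sum_i\frac{a_i}{|x_i|}.
\end{equation}

We apply (\ref{vir}) to $\xi=f_e(e\cdot Ax)\,Ae$. As $f_e$ is non-decreasing, the integrand on the right is non-negative. We choose first $a$ and then $s_0>\max\{a,R_0\}$ so large that
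\[
\frac{1-a/s_0}{(1+a/s_0)^3}\int_{B(0,a)}\rho\ \ge\ \kappa_2m .
\]
Keeping only the pairs with one point in $B(0,a)$ and the other in $\{e\cdot Ax>s\}$, we see that the right side of (\ref{vir}) is at least
\begin{equation}\label{low}
\kappa_2m\int\rho\,f_e(e\cdot Ax)\,\frac{e\cdot Ax}{R^3}.
\end{equation}
The integrand on the left of (\ref{vir}) is $f_e'(e\cdot Ax)\,[\,p|Ae|^2+\rho(e\cdot AU)^2]$. It vanishes almost everywhere on $Z$ and on $\{R_A\le s\}$. By Young's inequality and the bound on $U_2$, the left side is therefore at most
\begin{equation}\label{up}
\int_{\{R_A>s\}\setminus Z}f'(e\cdot Ax)\left[Cp+\frac{\kappa_1}{\kappa}\,\rho\,(e\cdot AU_1)^2\right].
\end{equation}

We now average over $e$. With $\psi(x)=\frac12\int_0^1c\,f(cR_A)\,dc$ we have
\[
\langle f(e\cdot Ax)\,e\cdot Ax\rangle=R_A\psi,\qquad \langle f'(e\cdot Ax)\rangle\le\frac1{2R_A}.
\]
Since $AU_1$ is orthogonal to $Ax$, an integration by parts and (\ref{kep}) give
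\[
\langle f'(e\cdot Ax)(e\cdot AU_1)^2\rangle=\frac{|AU_1|^2}{4}\int_0^1(1-c^2)f'(cR_A)\,dc=\frac{|AU_1|^2\psi}{R_A}\le\kappa m\,\frac{R_A\psi}{R^3}.
\]
Comparing the averages of (\ref{low}) and (\ref{up}), we obtain
\[
(\kappa_2-\kappa_1)\,m\int\rho\,\frac{R_A\psi}{R^3}\lesssim\int_{\{R_A>s\}\setminus Z}\frac pR+\frac{\langle|J_e|\rangle}{d}\,G(s).
\]
For $R_A\ge s+2d$ we have $f(cR_A)=1$ whenever $c\ge(s+d)/(s+2d)$, and so $\psi\ge d/(12s)$. Together with (\ref{frac}) this proves (\ref{bal}).\done

\subsection{The pressure in a region of small mass}

\head{Lemma 4.2.} Let $\Omega\subset\{R>R_0\}$ be open. Let $\zeta:\mathbf R^3\to[0,1]$ vanish outside $\Omega$ and have Lipschitz constant at most $1/\ell$. Put
\[
\mu=\int_\Omega\rho,\qquad \Gamma=\sup_{x\in\Omega}\left(\frac1{\ell|x|}+\int\frac{\rho(y)\,dy}{\max\{\ell,|x-y|\}^2}\right).
\]
Then $\int_{\{\zeta=1\}}p\lesssim\mu\tau$ for a number $\tau\ge0$ which satisfies at least one of
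\begin{equation}\label{alt}
\tau^n\lesssim\mu\,\ell^{-3},\qquad \tau^{3-n}\lesssim\mu^2,\qquad \tau^{3+n}\lesssim\mu\,\Gamma^3 .
\end{equation}
For $n=3$ the second alternative reads $1\lesssim\mu^2$, so it cannot occur when $\mu$ is small.

\head{Proof.} Let $k=3\gamma/2-1$. The assumption $n\le3$ means that $k\ge1$. By Lemma 2.2.2, $N=\|\zeta^{2k}p\|_{3/2}$ is finite. If $N=0$ we take $\tau=0$. Otherwise $\mu>0$, and we define a length $\lambda$ and the number $\tau$ by
\[
N=\mu^\gamma\lambda^{-2k},\qquad \tau^n=\mu\lambda^{-3}.
\]
Since $2k=1+3/n$, we have $N=\mu\tau/\lambda$. H\"older's inequality and (\ref{stiff}) give
\begin{align}
\int\zeta^{2k-1}p&\le N^{1-\frac1{2k}}\Big(\int_\Omega p^{1/\gamma}\Big)^{\frac\gamma{2k}}\lesssim\mu\tau,\label{h1}\\
\int(\zeta^k\rho)^{3/2}&\le\Big(\int\zeta^{3k}\rho^{3\gamma/2}\Big)^{\frac1{2k}}\mu^{1-\frac1{2k}}\lesssim N^{\frac3{4k}}\mu^{1-\frac1{2k}}=\Big(\frac\mu\lambda\Big)^{3/2}.\label{h2}
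\end{align}
In (\ref{h2}) we used $\zeta^k\le\zeta$. The asserted bound on the pressure follows from (\ref{h1}).

To prove (\ref{alt}) we apply (\ref{ser}) with $\chi=\zeta^{2k}$. By (\ref{kep}), $\mathrm{tr}\,S\lesssim p+\rho/R$ in $\Omega$. Hence (\ref{h1}) yields
\[
\int|\nabla\chi|\,\mathrm{tr}\,S\lesssim\frac{\mu\tau}\ell+\mu\Gamma .
\]
For the gravitational term we put $w=\zeta^k$ and symmetrise:
\[
\int w^2\rho|\nabla\phi_g|\le\iint\frac{\rho(x)\rho(y)}{|x-y|^2}\left[w(x)w(y)+\tfrac12(w(x)-w(y))^2\right]\lesssim\frac{\mu^2}{\lambda^2}+\mu\Gamma .
\]
Here the first part is estimated by (\ref{hls}) and (\ref{h2}). In the second part, $(w(x)-w(y))^2$ is at most $k^2\min\{1,|x-y|^2/\ell^2\}$ and vanishes unless $x$ or $y$ lies in $\Omega$. After division by $\mu$, (\ref{ser}) becomes
\[
\frac\tau\lambda\lesssim\frac\tau\ell+\frac\mu{\lambda^2}+\Gamma .
\]
Thus $\ell\lesssim\lambda$, or $\tau\lesssim\mu/\lambda$, or $\tau\lesssim\lambda\Gamma$. With $\lambda^3=\mu\tau^{-n}$ these are the three alternatives in (\ref{alt}).\done

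\subsection{The second finiteness theorem}

\head{Theorem 4.3.} A sub-Keplerian solution which satisfies (\ref{stiff}) outside some ball is finite.

\head{Proof.} We first show that $G$ falls off faster than any power, and then that $M$ vanishes at a finite radius.

\head{Step 1.} Let $\eta\in(0,1)$ be small and $L\ge2R_0$. Let $\mu_L$ be the mass in $\{L/2<R<4L\}$. We call a point $x$ of the shell $\Sigma_L=\{L\le R<2L\}$ regular if
\begin{equation}\label{reg}
\int_{B(x,a)}\rho\le\frac{\eta a}{L}\qquad\mbox{for all }0<a\le L/2 .
\end{equation}
By the Vitali covering lemma there are disjoint balls violating (\ref{reg}) whose five-fold enlargements cover all other points of $\Sigma_L$. Let $Z_L$ be the union of the enlarged balls $B(x_i,a_i)$. Their centres lie in $\Sigma_L$, and disjointness gives
\begin{equation}\label{cont}
\sum_i\frac{a_i}{|x_i|}\le\frac{5\mu_L}{\eta}.
\end{equation}

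Put $\ell=\frac14L^{(n-1)/2}$, so that $\ell\le L/4$. For a regular point $x_0$ we apply Lemma 4.2 with $\Omega=B(x_0,2\ell)$ and $\zeta=1$ on $B(x_0,\ell)$. By (\ref{reg}), $\mu\le\eta L^{(n-3)/2}$. Moreover, the mass in $B(x_0,a)$ is at most $\max\{1,2m\}\,a/L$ for every $a>0$. For $x\in\Omega$ and $a\ge\ell$ we have $B(x,a)\subset B(x_0,3a)$, and so
\[
\int\frac{\rho(y)\,dy}{\max\{\ell,|x-y|\}^2}=2\int_\ell^\infty\Big(\int_{B(x,a)}\rho\Big)\frac{da}{a^3}\lesssim\frac1{\ell L}.
\]
Hence $\Gamma\lesssim1/(\ell L)$, and the alternatives (\ref{alt}) become
\[
(L\tau)^n\lesssim\eta,\qquad(L\tau)^{3-n}\lesssim\eta^2,\qquad(L\tau)^{3+n}\lesssim\eta .
\]
For $n=3$ the second one is excluded because $\eta$ is small. In all remaining cases $\tau\lesssim\eta^{1/6}/L$.

We take a maximal set of regular points with mutual distances at least $\ell$. The balls of radius $\ell$ about them cover $\Sigma_L\setminus Z_L$. The balls of radius $2\ell$ have bounded overlap and lie in $\{L/2<R<4L\}$. Summing over them gives
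\begin{equation}\label{cold}
\int_{\Sigma_L\setminus Z_L}\frac pR\lesssim\eta^{1/6}\,\frac{\mu_L}{L^2}.
\end{equation}

Now let $s$ be large and let $L$ run through $s,2s,4s,\dots$. The shells $\Sigma_L$ cover $\{R_A>s\}$. Fix $c\in(0,1)$ such that $R>s/2$ implies $R_A>cs$. Then $\sum_L\mu_L\lesssim M(cs)$ and $\sum_L\mu_L/L^2\lesssim G(cs)$. Lemma 4.1 with $d=s$ and $Z=\bigcup_LZ_L$, together with (\ref{cont}) and (\ref{cold}), gives
\[
G(3s)\lesssim\left(\eta^{1/6}+\frac{M(cs)}\eta\right)G(cs).
\]
Here $\eta$ is arbitrarily small and $M(cs)\to0$. So for every $\delta>0$ we have $G(3s)\le\delta\,G(cs)$ for all large $s$. As $G$ is non-increasing, iteration shows that $G(s)=O(s^{-j})$ for every $j$. In particular
\begin{equation}\label{mom}
\int\rho R^{26}<\infty .
\end{equation}

\head{Step 2.} We use an iteration of De Giorgi type. Let $0<d\le1$ and let $s$ be large, so that $M(s)\le1$ is small. We apply Lemma 4.2 with $\Omega=\{R_A>s\}$, $\ell=d$ and $\zeta=\min\{1,(R_A-s)_+/d\}$. Then $\mu=M(s)$ and $\Gamma\lesssim d^{-2}$. Each possible alternative in (\ref{alt}) gives $\tau\lesssim d^{-\beta}M(s)^{1/6}$, where $\beta=\max\{2,3/n\}$. Lemma 4.1, with $s+d$ in place of $s$ and $Z$ empty, now yields
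\[
G(s+3d)\lesssim\frac1d\int_{R_A>s+d}p\lesssim d^{-\beta-1}M(s)^{7/6}.
\]
By H\"older's inequality and (\ref{mom}),
\begin{equation}\label{it}
M(s+3d)\le G(s+3d)^{13/14}\Big(\int\rho R^{26}\Big)^{1/14}\le C_1\,d^{-\beta-1}M(s)^{13/12},
\end{equation}
where $C_1$ does not depend on $s$ or $d$.

Let $K=2^{\beta+1}$. Choose $t_0$ so large that (\ref{it}) holds for $s\ge t_0$ and $C_1M(t_0)^{1/12}\le K^{-12}$. Put $t_{j+1}=t_j+3\cdot2^{-j}$. Then $M(t_{j+1})\le C_1K^jM(t_j)^{13/12}$, and by induction $M(t_j)\le K^{-12j}M(t_0)$. Since $t_j<t_0+6$ for all $j$, we conclude that $M(t_0+6)=0$.\done

\subsubsection*{Remarks.}
\begin{enumerate}
\item If the density is bounded and $p(\rho)$ is continuous and positive for $\rho>0$, then (\ref{stiff}) restricts the EOS only as $\rho\to0$. The function $F$ may then change sign any number of times. Condition (\ref{stiff}) also covers ideal gases with $\gamma\ge4/3$ and bounded, non-constant specific entropy.
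\item In contrast to the spherical results of \cite{RaRe}, finite mass is an assumption here, and the bound on the pressure is two-sided.
\item For $A=\mathbf 1$, (\ref{kep}) requires the radial velocity to have bounded Mach number. We do not know whether the bound $R|U|^2\le\kappa m$ with $\kappa<1$ would suffice by itself for classical solutions.
\end{enumerate}

\section{Examples}

We first apply Corollary 3.2 to regular rotation laws, and then construct the infinite solutions which show that our thresholds are optimal.

\subsection{Regular rotation laws}

Let $U=\omega(r)\,\partial/\partial\varphi$, with $\phi_c$ given by (\ref{phic}). Then $2D=\phi_c-2r^2\omega^2\le\phi_c(0)$. A barotropic body with EOS (\ref{pol}) and $3<n<5$ is therefore finite whenever
\begin{equation}\label{int}
\int_0^\infty\omega^2(r)\,r\,dr\le\frac m{R_m}.
\end{equation}
By (\ref{Rm}) the right side is proportional to $m^{-2/(n-3)}$. So every law for which the integral converges enforces finite extent for all masses up to an explicit value. For the common ``$j$-constant'' law $\omega=\omega_0/(1+r^2/a^2)$ the condition is $\omega_0^2a^2\le2m/R_m$.

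\subsection{A star with an infinite disc}

\head{Theorem 5.2.} Let $1<n<5$ and $\delta_0>0$. There is an axially symmetric barotropic body with EOS (\ref{pol}), velocity $U=\omega(r)\,\partial/\partial\varphi$ and centrifugal potential (\ref{phic}), such that $\rho,p,U\in C^1(\mathbf R^3)$, the region $\cF$ contains the whole plane $z=0$, and $R\lesssim1+r$ in $\cF$. Its mass $m$ satisfies
\begin{enumerate}
\item[(a)] $\lim_{r\to\infty}r^3\omega^2=m$, if $n\le3$;
\item[(b)] $\lim_{r\to\infty}r^3\omega^2<m$ and $2D\le\phi_c(0)\le(1+\delta_0)\,m/R_m$, if $n>3$.
\end{enumerate}

\head{Proof.} We perturb a static polytrope with density $\rho_*$, mass $m_*$ and radius $R_*$. Write $\cN f=f*|x|^{-1}$ and put
\[
V_*=\cN\rho_*,\qquad v_*=m_*/R_*,\qquad h=V_*-v_*,\qquad Q=n\rho_o\,h_+^{n-1}.
\]
Then $\rho_*=\rho_oh_+^n$. Choose $b=1$ if $n>3$, and $b>2/(n-1)\ge1$ if $n\le3$. In both cases we can fix $q$ and $\alpha$ with
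\[
3<q<b(n-1)+1,\qquad 0<\alpha<\min\{1,n-1\}.
\]
Let $\sigma=(1+R^2)^{1/2}$. We work in the weighted H\"older spaces $X=C^{2,\alpha}_{-1}$ and $Y=C^{0,\alpha}_{-q}$ of axially symmetric functions which are even in $z$. The lower index is the power of $\sigma$ which bounds the function, and each derivative gains one power of falloff. Since $q>3$, we have $|\cN f|\lesssim\|f\|_Y/\sigma$, and by the Schauder estimates \cite{GT} the map $\cN:Y\to X$ is bounded.

\head{The linearised problem.} We claim that $1-\cN Q$ is invertible on $X$. The argument is standard in the theory of slowly rotating stars, cf.~\cite{JM,SW}. As $\cN Q$ is compact, it suffices to show that $w=\cN(Qw)$ implies $w=0$. The Legendre coefficients $w_l(R)$ of such a $w$ vanish for odd $l$. They are regular at the centre, fall off at infinity, and solve
\[
w_l''+\frac2Rw_l'-\frac{l(l+1)}{R^2}w_l+4\pi Qw_l=0 .
\]
For $l=0$ the regular solutions are the multiples of $2h+(n-1)Rh'$. This function tends to $-2v_*\ne0$, so $w_0=0$. For $l\ge2$ we use that $u=-h'>0$ solves the equation with $l=1$, whence
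\[
[R^2(uw_l'-w_lu')]'=(l(l+1)-2)\,uw_l .
\]
We integrate over a maximal interval on which $w_l>0$. The left side gives a non-positive number and the right side a positive one, so there is no such interval. The same holds for $-w_l$, and thus $w_l=0$.

\head{The ansatz.} Let $V=V_*+w$ with $\|w\|_X\le\delta$. We have $-V_*'/R\gtrsim\sigma^{-3}$, while the symmetries of $w$ give $|\partial_zw|\lesssim\delta|z|\sigma^{-3}$ and $|\partial_rw|\lesssim\delta r\sigma^{-3}$. So for small $\delta$,
\begin{equation}\label{mono}
\sigma^{-1}\lesssim V\lesssim\sigma^{-1},\qquad \partial_zV<0\ \mbox{ for }z>0,\qquad \partial_rV<0\ \mbox{ for }r>0 .
\end{equation}
For small $\varepsilon>0$ let $\vartheta$ be smooth with values in $[0,1]$, equal to $1$ on $(-\infty,v_*-\varepsilon]$ and to $0$ on $[v_*,\infty)$. Define
\[
\Psi(v)=\int_0^{v-\varepsilon v^b}\vartheta(t)^2\,dt,\qquad0\le v\le2V_*(0).
\]
From now on constants are independent of $\delta$ and $\varepsilon$. We have $0\le\Psi'\le1$ and $\Psi\le v_*$, as well as $v\lesssim\Psi(v)<v$ for $v>0$. Moreover $\Psi(v)=\min\{v,v_*\}+O(\varepsilon)$, and $\Psi(v)=v-\varepsilon v^b$ for $v\le v_*/2$. We set
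\[
\phi_c(r)=\Psi(V(r,0)),\qquad \rho=\rho_o(V-\phi_c)_+^n,\qquad E(w)=\rho-\rho_*-Qw .
\]
The Poisson equation $V=\cN\rho$ is then equivalent to
\begin{equation}\label{fix}
w=(1-\cN Q)^{-1}\cN E(w).
\end{equation}

\head{The fixed point.} Where $\rho>0$ we have $\sigma^{-1}\gtrsim V>\phi_c\gtrsim(1+r)^{-1}$, that is, $\sigma\lesssim1+r$. Hence there is a fixed $R_1>R_*$ such that $V(r,0)\le v_*/2$ at all points with $\rho>0$ and $R\ge R_1$. At these points (\ref{mono}) gives
\[
0<V-\phi_c\le\varepsilon V(r,0)^b\lesssim\varepsilon\sigma^{-b},
\]
and also $|\nabla(V-\phi_c)|\lesssim\sigma^{-2}$. Therefore
\[
|E(w)|+\sigma|\nabla E(w)|\lesssim\varepsilon^{n-1}\sigma^{-b(n-1)-1}\qquad\mbox{for }R\ge R_1 .
\]
For $R\le2R_1$ we write
\[
E(w)=\left[\rho-\rho_o(h+w)_+^n\right]+n\rho_o\,w\int_0^1\left[(h+tw)_+^{n-1}-h_+^{n-1}\right]dt .
\]
Since $V\le V(r,0)$, we have $(V-\min\{V(r,0),v_*\})_+=(h+w)_+$. So the first bracket is $O(\varepsilon)$. Its Lipschitz constant is bounded, so it is $O(\varepsilon^{1-\alpha})$ in $C^{0,\alpha}$. The second bracket tends to zero uniformly as $\delta\to0$ and is bounded in $C^{0,\min\{1,n-1\}}$, so it tends to zero in $C^{0,\alpha}$. Altogether
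\[
\|E(w)\|_Y\le o(\delta)+C(\varepsilon^{n-1}+\varepsilon^{1-\alpha}).
\]
If we choose first $\delta$ and then $\varepsilon$ small, the right side of (\ref{fix}) maps the ball $\|w\|_X\le\delta$ into itself. The same estimates bound $E(w)$ in a space with slightly larger $\alpha$ and $q$, so the image of $E$ is relatively compact in $Y$. As $E(w)(x)$ depends continuously on $w$ for each $x$, the map $E$ is also continuous into $Y$. Schauder's fixed point theorem gives a solution of (\ref{fix}).

\head{Properties of the solution.} We put $\phi_g=-V$, $p=p_n(\rho)$ and $\omega=(-\phi_c'/r)^{1/2}$. By (\ref{mono}) and the form of $\Psi$, the function $\omega$ is real and $C^1$, and it vanishes near the axis. Equation (\ref{ber}) holds with $\Phi_S=0$, which gives Euler's equation. The continuity equation holds by symmetry. Mass and energy are finite because $\rho\in Y$ and $U$ is bounded.

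Since $\Psi(v)<v$, the region $\cF$ contains the plane $z=0$. By (\ref{mono}) it meets each line parallel to the axis in an interval, so it is connected. As $V=\cN\rho$ with $\rho\in Y$, we have $RV\to m$ and $-r^2\partial_rV(r,0)\to m$ at infinity. Hence $m=m_*+O(\delta)$ and
\[
\lim_{r\to\infty}r^3\omega^2=\Psi'(0)\,m=\begin{cases}m&\mbox{if }n\le3,\\(1-\varepsilon)\,m&\mbox{if }n>3.\end{cases}
\]
Finally $2D\le\phi_c(0)\le v_*$. For $n>3$ we have $v_*=m_*/R_{m_*}$, which by (\ref{Rm}) is at most $(1+\delta_0)\,m/R_m$ when $\delta$ is small.\done

\subsubsection*{Remarks.}
\begin{enumerate}
\item By (b), the right sides of (\ref{new}) and (\ref{int}) cannot be multiplied by any factor larger than $1$. This holds for each $n\in(3,5)$ and, by the scaling symmetry of polytropes, for each mass.
\item The solutions in (b) satisfy (\ref{cyl}) with $\kappa'<1$, so they are sub-Keplerian. Theorem 4.3 therefore fails for every $n\in(3,5)$.
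\item The solutions in (a) satisfy (\ref{cyl}) for every $\kappa'>1$, and hence (\ref{kep}) for every $\kappa>1$. For $1<n\le3$, Theorem 4.3 thus holds for all $\kappa<1$ and for no $\kappa>1$.
\end{enumerate}

\end{document}
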